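\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bB}{\bm{B}}\newcommand{\bC}{\bm{C}}\newcommand{\bD}{\bm{D}}
\newcommand{\bE}{\bm{E}}\newcommand{\bF}{\bm{F}}\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}\newcommand{\bI}{\bm{I}}\newcommand{\bL}{\bm{L}}
\newcommand{\bN}{\bm{N}}\newcommand{\bO}{\bm{O}}\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}\newcommand{\bR}{\bm{R}}\newcommand{\bS}{\bm{S}}
\newcommand{\bT}{\bm{T}}\newcommand{\bU}{\bm{U}}\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}\newcommand{\bX}{\bm{X}}\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}\newcommand{\bGam}{\bm{\Gamma}}\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bx}{\bm{x}}\newcommand{\bu}{\bm{u}}\newcommand{\bc}{\bm{c}}
\newcommand{\bw}{\bm{w}}\newcommand{\bz}{\bm{z}}\newcommand{\zero}{\bm{0}}
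\newcommand{\tX}{\widetilde{\bX}}\newcommand{\tU}{\widetilde{\bU}}
\newcommand{\tY}{\widetilde{\bY}}
\newcommand{\hB}{\widehat{\bB}}\newcommand{\hR}{\widehat{\bR}_{0}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rao}{t_{\mathrm{rao}}}\newcommand{\dur}{t_{\mathrm{dur}}}

\begin{document}

\title{Adaptive Radar Detection in Non-Gaussian plus Structured Interference:
Necessary and Sufficient Conditions for the Equivalence of Durbin and Rao Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies adaptive detection of a multichannel signal in structured
deterministic interference and in a disturbance with unknown scatter matrix.
For Gaussian disturbance, Ciuonzo, De Maio and Orlando proved that the Durbin
test is statistically equivalent to the Rao test, and hence has a Constant
False-Alarm Rate (CFAR). We remove the Gaussian hypothesis and determine how far
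this theorem extends. First, among all unitarily invariant disturbances with a
positive, continuously differentiable density for which the tests are well
defined, the equivalence holds if and only if the density depends only on the
total whitened energy over an explicit set of matrices. This holds for all
problem dimensions, except that no condition is needed when the signal subspace
is the whole space. Secondly, when interference is present, the same condition
is necessary and sufficient for the Durbin statistic to be a function of the
Maximal Invariant Statistic (MIS). Thirdly, in matrix Student disturbance with
interference, the Durbin test is not CFAR. Finally, for independent elliptical
snapshots the equivalence holds, apart from one degenerate setup, if and only if
the density is exactly Gaussian up to an explicit radius.
\end{abstract}

\begin{IEEEkeywords}
Adaptive Radar Detection, CFAR, Durbin Test, Rao Test, Invariance Theory,
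GMANOVA, Elliptical Distributions.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation and Related Works}

\IEEEPARstart{A}{daptive} detectors are usually derived from a general criterion
for composite hypotheses, such as the Generalized Likelihood Ratio (GLR), Rao or
Wald test \cite{Kay}, or the Durbin test \cite{Durbin}. These criteria agree
asymptotically. With few training samples they may give different receivers, so
it is useful to know when two of them agree exactly.

Ciuonzo, De Maio and Orlando \cite{PartI,PartII} studied this question for the
Generalized Multivariate Analysis of Variance (GMANOVA) model of \cite{KF} with
an added structured interference, which they called I-GMANOVA. The model covers
point-like, range-spread, subspace and multidimensional signals. Their theorem
\cite[Thm.~2]{PartII} states that, in Gaussian disturbance, the Durbin test is
statistically equivalent to the Rao test and is therefore CFAR.
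Complex-parameter forms of both tests were later developed in \cite{Sun}. The
same equivalence has since been found in passive radar \cite{Passive} and in
nonzero-mean Gaussian clutter \cite{Liu26}. In these examples the two statistics
are computed for one given likelihood and then compared. Necessary and
sufficient conditions are known for a different question, namely the coincidence
of the Rao and Wald statistics with twice the log-GLR \cite{DKF}.

Radar clutter, however, is often not Gaussian. The GLR is known to be
insensitive to some departures from Gaussianity. Anderson, Fang and Hsu
\cite{AFH} showed that likelihood ratio criteria keep their Gaussian form when
the whole data matrix is elliptically distributed. Richmond \cite{Richmond}
obtained results of this type for adaptive arrays, and Besson and Vincent
\cite{BV} did so for matrix Student backgrounds. One might thus expect the
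Durbin--Rao equivalence to hold for every unitarily invariant disturbance. We
show that it does not, and we identify the disturbances for which it does. We
are not aware of an earlier characterization of this kind.

\subsection{Summary of the Contributions and Paper Organization}

The contributions are the following.
\begin{itemize}
\item For all dimensions of the I-GMANOVA model, we give a necessary and
sufficient condition on a unitarily invariant disturbance for the Durbin and Rao
tests to be statistically equivalent (Thm.~\ref{thm:main}). No convexity,
monotonicity or analyticity of the density is assumed. The Gaussian law
satisfies the condition, which recovers \cite[Thm.~2]{PartII}.
\item We prove a converse to the invariance argument of \cite{PartII}: with
interference, the Durbin statistic is a function of the MIS \emph{only if} it is
equivalent to the Rao statistic (Thm.~\ref{thm:inv}).
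\item We make the condition explicit for several families
(Cor.~\ref{cor:families}). For the matrix Student law we obtain the Durbin
statistic in closed form and prove that it is \emph{not} CFAR in the presence of
interference (Thm.~\ref{thm:student}).
\item We solve the equivalence problem also for independent Complex Elliptically
Symmetric (CES) snapshots (Thm.~\ref{thm:ces}).
\end{itemize}
The main difficulty is necessity. The Durbin estimate has no closed form in
general, and equality of the two statistics gives only one scalar equation for a
matrix estimate. We overcome this with a maximum principle for the concentrated
likelihood.

Sec.~\ref{sec:problem} states the problem, Sec.~\ref{sec:design} contains the
general results, Sec.~\ref{sec:special} treats specific disturbances, and
Sec.~\ref{sec:concl} concludes. All proofs are in the supplementary sections
that follow.\footnote{\emph{Notation} - Vectors and matrices are in bold. We
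write $(\cdot)^{\dagger}$ for the conjugate transpose, $\Tr$ for the trace,
$\|\cdot\|$ for the Euclidean or Frobenius norm, $\prec$ and $\preceq$ for the
Loewner order, and $[\bX;\bU]$ for $\bX$ stacked above $\bU$. The orthogonal
projector onto the range of $\bF$ is $\bP_{\bF}$, and
$\bP_{\bF}^{\perp}\triangleq\bI-\bP_{\bF}$. Blocks with a zero dimension are
absent. A rectangular matrix is diagonal if its $(i,j)$ entry vanishes for
$i\neq j$.}

\section{Problem Formulation}\label{sec:problem}

We use the canonical form of \cite{PartI}. A matrix
$\bZ\in\mathbb{C}^{N\times K}$ is observed, and the hypotheses are
\begin{equation}
\begin{cases}
\mathcal{H}_{0}: & \bZ=\bE_{t}\bB_{t}\bC+\bN,\\
\mathcal{H}_{1}: & \bZ=(\bE_{t}\bB_{t}+\bE_{r}\bB)\bC+\bN,
\end{cases}\label{eq:model}
\end{equation}
where:
\begin{itemize}
\item $\bE_{t}$ consists of the first $t\geq0$ columns of $\bI_{N}$, and
$\bE_{r}$ of the next $r\geq1$ columns, with $J\triangleq r+t\leq N$;
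\item $\bB_{t}\in\mathbb{C}^{t\times M}$ and $\bB\in\mathbb{C}^{r\times M}$ are
the unknown interference and signal coordinates;
\item $\bC\triangleq[\bI_{M}\;\;\zero]\in\mathbb{C}^{M\times K}$, with $M\geq1$
and $K-M\geq N$;
\item $\bN=\bR^{1/2}\bW$, where the scatter matrix $\bR\succ\zero$ is unknown
and the law of $\bW$ is known.
\end{itemize}
Except in Sec.~\ref{sub:ces}, $\bW$ has a positive density that is invariant
under left and right unitary multiplication. The density of $\bN$ is then
\begin{equation}
\det(\bR)^{-K}\exp\{-\rho(\bR^{-1/2}\bN\bN^{\dagger}\bR^{-1/2})\},\label{eq:pdf}
\end{equation}
where $\rho(\bQ)$ depends only on the eigenvalues of $\bQ\succ\zero$. Left
invariance makes the choice of the square root of $\bR$ irrelevant. Right
invariance is what allows a general right subspace to be put in canonical form.

Let $\bZ_{c}$ consist of the first $M$ (primary) columns of $\bZ$, and let
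$\bS_{c}\triangleq\bZ\bZ^{\dagger}-\bZ_{c}\bZ_{c}^{\dagger}$. We consider data
with $\bS_{c}\succ\zero$, which occur with probability one.

Let $f(\bZ;\bm{\theta})$ be the likelihood, where $\bm{\theta}_{r}$ collects the
real and imaginary parts of $\bB$, and $\bm{\theta}_{s}$ those of
$(\bB_{t},\bR)$. Let $\widehat{\bm{\theta}}_{s,0}$ be the Maximum Likelihood
(ML) estimate under $\mathcal{H}_{0}$. Denote by $\bm{s}$ the score
$\partial\ln f/\partial\bm{\theta}_{r}$ and by $\bm{\mathcal{I}}$ the Fisher
Information Matrix (FIM), both evaluated at
$(\zero,\widehat{\bm{\theta}}_{s,0})$. The Rao and Durbin statistics are,
respectively \cite{PartII},
\begin{equation}
\bm{s}^{T}[\bm{\mathcal{I}}^{-1}]_{rr}\,\bm{s}\qquad\text{and}\qquad
\widehat{\bm{\theta}}_{r,01}^{T}\,\bm{\mathcal{I}}_{rr}
[\bm{\mathcal{I}}^{-1}]_{rr}\,\bm{\mathcal{I}}_{rr}\,
\widehat{\bm{\theta}}_{r,01},\label{eq:generic}
\end{equation}
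where $\widehat{\bm{\theta}}_{r,01}\triangleq\arg\max_{\bm{\theta}_{r}}
f(\bZ;\bm{\theta}_{r},\widehat{\bm{\theta}}_{s,0})$ is the \emph{Durbin
estimate}. Two statistics are \emph{statistically equivalent} if one is a
strictly increasing function of the other. Our standing assumptions on
(\ref{eq:pdf}) ensure that (\ref{eq:generic}) is well defined:
\begin{itemize}
\item[(A1)] $\rho$ is continuously differentiable and the FIM is finite;
\item[(A2)] $\widehat{\bm{\theta}}_{s,0}$ and $\widehat{\bm{\theta}}_{r,01}$
exist and are unique whenever $\bS_{c}\succ\zero$.
\end{itemize}

\subsection{MIS for the considered problem}

Partition $\bZ_{c}=[\bZ_{1};\bZ_{2};\bZ_{3}]$ and $\bS_{c}=(\bS_{ij})$ according
to the sizes $t$, $r$ and $N-J$. Put
$\bZ_{2.3}\triangleq\bZ_{2}-\bS_{23}\bS_{33}^{-1}\bZ_{3}$ and
$\bS_{2.3}\triangleq\bS_{22}-\bS_{23}\bS_{33}^{-1}\bS_{32}$. By
\cite[Prop.~1]{PartI}, the pair
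\begin{equation}
\bT_{a}\triangleq\bZ_{2.3}^{\dagger}\bS_{2.3}^{-1}\bZ_{2.3},\qquad
\bT_{b}\triangleq\bZ_{3}^{\dagger}\bS_{33}^{-1}\bZ_{3}
\end{equation}
(with $\bT_{b}=\zero$ if $J=N$) is a maximal invariant function of
$(\bZ_{c},\bS_{c})$. The group consists of left multiplications of $\bZ$ by
invertible block upper triangular matrices and additions of interference terms.

The null law of the MIS depends neither on $(\bB_{t},\bR)$ nor on $\rho$.
Indeed, write $\bN=\bL\bV$, where $\bL$ is upper triangular with positive
diagonal and $\bV\bV^{\dagger}=\bI_{N}$. By right invariance, $\bV$ is uniformly
distributed and independent of $\bL$. Under $\mathcal{H}_{0}$ the MIS is a
function of $\bV$ alone.

\section{Detectors Design}\label{sec:design}

\subsection{ML estimates}

The first lemma adapts the argument of \cite{AFH} to (\ref{eq:pdf}).

\begin{lem}\label{lem:ml}
The function $K\ln\det\bQ-\rho(\bQ)$ has a unique maximizer, which has the form
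$\lambda\bI_{N}$. The ML estimates under $\mathcal{H}_{0}$ are
\begin{equation}
\hB_{t}=(\bE_{t}^{\dagger}\bS_{c}^{-1}\bE_{t})^{-1}\bE_{t}^{\dagger}
\bS_{c}^{-1}\bZ_{c},\qquad
\hR=\lambda^{-1}(\bS_{c}+\bZ_{d}\bZ_{d}^{\dagger}),\label{eq:ml}
\end{equation}
where $\bZ_{d}\triangleq\bZ_{c}-\bE_{t}\hB_{t}$. Moreover,
$\bE_{t}^{\dagger}\hR^{-1}\bZ_{d}=\zero$.
\end{lem}
\begin{IEEEproof}
See Sec.~\ref{sec:p-lemmas}.
\end{IEEEproof}

Replacing $(\bR,\bW)$ by $(\lambda\bR,\lambda^{-1/2}\bW)$ changes neither the
model nor the tests. \emph{From now on we normalize $\lambda=1$.} The Gaussian
law then corresponds to $\rho(\bQ)=K\,\Tr\,\bQ+\mathrm{const}$.

\subsection{Rao and Durbin statistics}

Let $\bH\triangleq[\bI_{r};\zero]\in\mathbb{C}^{N\times r}$. Choose a whitening
matrix $\bG$ such that $\bG\hR\bG^{\dagger}=\bI_{N}$ and
$\bG\bE_{r}=\bH\bm{\Lambda}$ for an invertible $\bm{\Lambda}$. A triangular
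factorization, after reordering the coordinates, gives such a $\bG$ as a
continuous function of the data. Define
\begin{equation}
\bY=[\bX;\bU]\triangleq\bG\bZ_{d},\qquad\bF\triangleq\bG\bE_{t},\qquad
\bGam\triangleq(\bH^{\dagger}\bP_{\bF}^{\perp}\bH)^{-1},\label{eq:white}
\end{equation}
where $\bX$ has $r$ rows. By Lem.~\ref{lem:ml}, $\bF^{\dagger}\bY=\zero$ and
$\bI_{N}-\bY\bY^{\dagger}=\bG\bS_{c}\bG^{\dagger}\succ\zero$. Both statistics in
(\ref{eq:generic}) are unchanged by a linear change of the signal coordinates.
We may therefore use $\bm{\Lambda}\bB$ as the signal parameter, and we call it
$\bB$ again. The whitened residual scatter matrix is then
\begin{equation}
\bQ(\bB)\triangleq\bI_{N}-\bY\bY^{\dagger}+(\bY-\bH\bB)(\bY-\bH\bB)^{\dagger}
=\begin{bmatrix}\bI_{r}-\bX\bX^{\dagger}+(\bX-\bB)(\bX-\bB)^{\dagger} &
-\bB\bU^{\dagger}\\ -\bU\bB^{\dagger} & \bI_{N-r}\end{bmatrix}.\label{eq:Q}
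\end{equation}

\begin{lem}\label{lem:forms}
Up to positive constant factors, the Rao and Durbin statistics are
\begin{equation}
\rao\triangleq\Tr[\bX^{\dagger}\bGam\bX],\qquad
\dur\triangleq\Tr[\hB^{\dagger}\bGam\hB],\label{eq:forms}
\end{equation}
where $\hB=\hB(\bX,\bU)\triangleq\arg\min_{\bB}\rho(\bQ(\bB))$ is the Durbin
estimate.
\end{lem}
\begin{IEEEproof}
See Sec.~\ref{sec:p-lemmas}.
\end{IEEEproof}

\subsubsection*{CFARness of Rao Test}

The estimates (\ref{eq:ml}) are the Gaussian ones, up to the scale of $\hR$.
Also, $\bX^{\dagger}\bGam\bX=\bY^{\dagger}\bP_{[\bF\;\bH]}\bY$ because
$\bF^{\dagger}\bY=\zero$. The two algebraic identities used for the Rao test in
\cite[Sec.~III-B]{PartII} thus read
\begin{equation}
\bY^{\dagger}\bY=\bI_{M}-(\bI_{M}+\bT_{a}+\bT_{b})^{-1},\qquad
\bY^{\dagger}\bY-\bX^{\dagger}\bGam\bX=\bI_{M}-(\bI_{M}+\bT_{b})^{-1}.
\label{eq:mis}
\end{equation}
Hence the MIS is in one-to-one correspondence with
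$(\bY^{\dagger}\bY,\bX^{\dagger}\bGam\bX)$. In particular, the Rao test is the
same CFAR detector for every $\rho$.

\subsection{Equivalence of Durbin and Rao statistics}

Put
\begin{equation}
m\triangleq\min\{r,M\},\qquad n\triangleq\min\{r,M,N-r\}.
\end{equation}
Let $\mathcal{Q}$ be the set of $N\times N$ Hermitian matrices whose eigenvalues
can be listed as $1+a_{1},\ldots,1+a_{n}$, $1-b_{1},\ldots,1-b_{m}$ and $N-m-n$
ones, where
\begin{equation}
0<b_{i}<1\quad(i\leq m),\qquad a_{i}\geq0\ \text{ and }\
a_{i}^{2}(1+a_{i})<b_{i}^{2}(1-b_{i})\quad(i\leq n).\label{eq:setQ}
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
If $r=N$, then $\dur=\rao$ for every $\rho$. If $r<N$, the following statements
are equivalent:
\begin{itemize}
\item[(a)] the Durbin and Rao statistics are statistically equivalent;
\item[(b)] $\dur=\rao$ for all data;
\item[(c)] for all data, the Durbin estimate is the least-squares estimate
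$\hB=\bX$;
\item[(d)] there is a function $h$ such that $\rho(\bQ)=h(\Tr\,\bQ)$ for all
$\bQ\in\mathcal{Q}$.
\end{itemize}
When they hold, the Durbin test is CFAR, with the same false-alarm probability
as in Gaussian disturbance.
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:p-main}.
\end{IEEEproof}

The proof shows that it is enough to require (a) for almost all data. Note also
that $\mathcal{Q}$ does not depend on the interference rank $t$.

\subsubsection*{CFARness of Durbin Test}

In \cite{PartII}, each detector is shown to be CFAR by writing it as a function
of the MIS. The next theorem says exactly when this is possible for the Durbin
test.

\begin{thm}\label{thm:inv}
If $t=0$, then $\dur$ is a function of the MIS for every $\rho$. If $t\geq1$,
then $\dur$ is a function of the MIS if and only if (a)--(d) of
Thm.~\ref{thm:main} hold.
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:p-main}.
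\end{IEEEproof}

The source of the difficulty is that the Durbin estimate keeps $\bB_{t}$ fixed,
whereas the invariance group mixes signal coordinates into interference
coordinates.

\section{Detectors in Special Cases}\label{sec:special}

\subsection{Elliptical Disturbance and Related Families}

Call the disturbance \emph{elliptical} if $\rho(\bQ)=h(\Tr\,\bQ)$ for all
$\bQ\succ\zero$. An example is compound-Gaussian clutter with one texture common
to all cells. From (\ref{eq:Q}),
\begin{equation}
\Tr\,\bQ(\bB)=N-\|\bX\|^{2}+\|\bX-\bB\|^{2}.\label{eq:trace}
\end{equation}
Together with the arithmetic-geometric mean inequality, this shows that (A2)
holds if $h$ is strictly increasing and $NK\ln s-h(s)$ has a unique maximizer.
Elliptical laws satisfy (d). Within several families there is little room for
anything else.

\begin{cor}\label{cor:families}
Let $r<N$ and assume (A1) and (A2).
\begin{itemize}
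\item[(i)] Let $\bW=\bP^{-1/2}\bW_{g}$, where $\bW_{g}$ is standard complex
Gaussian and $\bP\succ\zero$ is an independent random matrix whose law is
invariant under unitary conjugation. The two tests are equivalent if and only if
$\bP$ is almost surely a multiple of $\bI_{N}$.
\item[(ii)] Let $\rho(\bQ)=\Tr\,\phi(\bQ)$ for a scalar function $\phi$. The
two tests are equivalent if and only if $\phi$ is affine on $(0,4/3)$.
\item[(iii)] Let $\rho$ be real analytic and $M\geq r\geq N/2$. The two tests
are equivalent if and only if the disturbance is elliptical.
\end{itemize}
\end{cor}
\begin{IEEEproof}
See Sec.~\ref{sec:p-special}.
\end{IEEEproof}

In general, (d) is strictly weaker than ellipticity. Take
$\rho=K\,\Tr\,\bQ+\sigma(\bQ)+\mathrm{const}$, where $\sigma\geq0$ is smooth,
unitarily invariant, compactly supported and zero on $\mathcal{Q}$. This law
satisfies (A1) and (d). It also satisfies (A2), because $\bI_{N}$ and every
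$\bQ(\bX)$ lie in the closure of $\mathcal{Q}$ (see Lem.~\ref{lem:spectra}).

\subsection{Matrix Student Disturbance}

Let $\bP$ in Cor.~\ref{cor:families}(i) be complex Wishart with $\nu>N-1$
degrees of freedom. With our normalization,
\begin{equation}
\rho(\bQ)=\frac{K}{\kappa}\ln\det[(1-\kappa)\bI_{N}+\kappa\bQ]+\mathrm{const},
\qquad\kappa\triangleq\frac{K}{K+\nu}\in(0,1).\label{eq:student}
\end{equation}

\begin{thm}\label{thm:student}
The law (\ref{eq:student}) satisfies (A1) and (A2), and
\begin{equation}
\dur=\Tr\big[\bX^{\dagger}\bGam\bX\,(\bI_{M}-\kappa\bU^{\dagger}\bU)^{-2}\big].
\label{eq:durstudent}
\end{equation}
If $t\geq1$, the null distribution of $\dur$ depends on $\bR$, so the Durbin
test is not CFAR. If in addition $r=1$, the false-alarm probability depends on
$\bR$ at every threshold for which it lies in $(0,1)$.
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:p-special}.
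\end{IEEEproof}

For $t=0$, Eq.~(\ref{eq:durstudent}) is a CFAR detector. For instance, for a
point-like target ($M=1$) without interference, (\ref{eq:mis}) gives
\begin{equation}
\rao=\frac{T_{a}}{(1+T_{b})(1+T_{a}+T_{b})},\qquad
\dur=\rao\left(\frac{1+T_{b}}{1+(1-\kappa)T_{b}}\right)^{2}.
\end{equation}

\subsection{Independent CES Snapshots}\label{sub:ces}

We finally replace (\ref{eq:pdf}), (A1) and (A2) by the CES model \cite{Ollila}.
The columns $\bm{n}$ of $\bN$ in (\ref{eq:model}) are independent, each with
density $\det(\bR)^{-1}\exp\{-\varphi(\bm{n}^{\dagger}\bR^{-1}\bm{n})\}$. We
assume that $\varphi$ is continuously differentiable on $[0,\infty)$, that the
FIM is finite, and that
\begin{equation}
\chi(q)\triangleq q\varphi'(q)\ \text{ is strictly increasing},\qquad
\lim_{q\to\infty}\chi(q)>\frac{NK}{K-M}.\label{eq:kt}
\end{equation}
Conditions of this type are standard in scatter estimation \cite{KT}. We
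consider data in which any $N$ secondary columns are linearly independent. The
ML estimate under $\mathcal{H}_{0}$ then exists (Sec.~\ref{sec:p-ces}). If it is
not unique, equivalence is required for every choice of it.

\begin{thm}\label{thm:ces}
Let $M\geq2$ or $J<N$. The Durbin and Rao statistics are statistically
equivalent if and only if, for some $\beta>0$,
\begin{equation}
\varphi(q)=\varphi(0)+\beta q\qquad\text{for }0\leq q\leq K/\beta.\label{eq:core}
\end{equation}
If $M=1$ and $J=N$, they are statistically equivalent if and only if
$q\varphi'(q)^{2}$ is strictly increasing on $\{q:\chi(q)<K\}$.
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:p-ces}.
\end{IEEEproof}

Thus, if $M\geq2$ or $J<N$, the Gaussian law is the only one with real analytic
$\varphi$ for which the equivalence holds. It is also the only one for which the
equivalence holds for infinitely many $K$.

\section{Conclusions}\label{sec:concl}

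We have determined the range of validity of the Durbin--Rao equivalence for the
I-GMANOVA model in two non-Gaussian settings:
\begin{itemize}
\item for unitarily invariant disturbances and $r<N$, it holds exactly when the
density is a function of the trace on $\mathcal{Q}$;
\item for independent CES snapshots with $M\geq2$ or $J<N$, it holds exactly
when the density has the Gaussian core (\ref{eq:core}).
\end{itemize}
In the first setting with interference, the Durbin test is invariant only when
it is equivalent to the Rao test. We proved that the loss of invariance destroys
the CFAR property for the matrix Student law. We have not determined whether,
for some other law, a non-invariant Durbin statistic can still have a null
distribution free of $\bR$.

\section{Supplementary Material Organization}

Sec.~\ref{sec:p-lemmas} derives the estimates and the statistics.
Sec.~\ref{sec:p-useful} collects properties of the Durbin estimate, which are
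used in Sec.~\ref{sec:p-main} to prove Thms.~\ref{thm:main} and \ref{thm:inv}.
Secs.~\ref{sec:p-special} and \ref{sec:p-ces} prove the results on the special
cases.

\section{Proofs of Lemmas \ref{lem:ml} and \ref{lem:forms}}\label{sec:p-lemmas}

\subsection*{Proof of Lemma \ref{lem:ml}}

Let $\bD=\bZ_{c}-\bE_{t}\bB_{t}$, $\bm{\Sigma}=\bS_{c}+\bD\bD^{\dagger}$ and
$\bQ=\bm{\Sigma}^{1/2}\bR^{-1}\bm{\Sigma}^{1/2}$. The log-likelihood under
$\mathcal{H}_{0}$ is
\[
-K\ln\det\bm{\Sigma}+\{K\ln\det\bQ-\rho(\bQ)\}.
\]
For fixed $\bB_{t}$, the map $\bR\mapsto\bQ$ is a bijection of the positive
definite cone, so the two terms are maximized separately. By (A2) the second has
a unique maximizer. That maximizer is fixed by all unitary conjugations, so it
is $\lambda\bI_{N}$. Next,
$\det\bm{\Sigma}=\det\bS_{c}\det(\bI_{M}+\bD^{\dagger}\bS_{c}^{-1}\bD)$, which
is uniquely minimized by the weighted least-squares estimate in (\ref{eq:ml}).
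Finally, $\bE_{t}^{\dagger}\bS_{c}^{-1}\bZ_{d}=\zero$ and
$\hR^{-1}\bZ_{d}=\lambda\bS_{c}^{-1}\bZ_{d}
(\bI_{M}+\bZ_{d}^{\dagger}\bS_{c}^{-1}\bZ_{d})^{-1}$, which gives the last
claim.

With $\lambda=1$, the maximizing property of $\bI_{N}$ yields
\begin{equation}
\nabla\rho(\bI_{N})=K\bI_{N},\qquad
\rho(\bQ)\geq\rho(\bI_{N})+K\ln\det\bQ.\label{eq:atI}
\end{equation}

\subsection*{Proof of Lemma \ref{lem:forms}}

The derivative of $\ln f$ along a variation $\bm{\Delta}$ of the mean of $\bZ$
is
\[
2\,\Re\,\Tr[(\bR^{-1/2}\bm{\Delta})^{\dagger}\bm{\Xi}],\qquad
\bm{\Xi}\triangleq\nabla\rho(\bW\bW^{\dagger})\,\bW.
\]
The law of $\bm{\Xi}$ is left and right unitarily invariant. Its entries are
therefore uncorrelated and jointly proper, with a common variance
$\alpha\in(0,\infty)$. The information in the direction $\bm{\Delta}$ is thus
$2\alpha\|\bR^{-1/2}\bm{\Delta}\|^{2}$. The score for the mean is odd in $\bW$
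and the score for $\bR$ is even, so the corresponding cross block of the FIM
vanishes.

In the coordinates (\ref{eq:white}), the mean block of the FIM is the quadratic
form $2\alpha\|\bF\,\delta\bB_{t}+\bH\,\delta\bB\|^{2}$. Hence
$\bm{\mathcal{I}}_{rr}$ is $2\alpha$ times the identity and, by the Schur
complement formula, $[\bm{\mathcal{I}}^{-1}]_{rr}$ is left multiplication by
$(2\alpha)^{-1}\bGam$. Since $\bQ(\zero)=\bI_{N}$, (\ref{eq:atI}) shows that the
score is $2K\bX$. The statistics (\ref{eq:generic}) are therefore
$(2K^{2}/\alpha)\,\rao$ and $2\alpha\,\dur$.

\section{Useful Properties of the Durbin Estimate}\label{sec:p-useful}

\subsection*{Configurations}

Write $\bF=[\bF_{1};\bF_{2}]$, where $\bF_{1}$ has $r$ rows. Call
$(\bX,\bU,\bF)$ a \emph{configuration} if
\[
\bY^{\dagger}\bY\prec\bI_{M},\qquad\mathrm{rank}\,\bF_{2}=t,\qquad
\bF_{1}^{\dagger}\bX+\bF_{2}^{\dagger}\bU=\zero.
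\]
Every data matrix gives a configuration. Conversely, given a configuration,
choose an invertible $\bG$ with $\bG[\bE_{t}\;\bE_{r}]=[\bF\;\bH]$, and set
$\bZ=\bG^{-1}[\bY\;\;(\bI_{N}-\bY\bY^{\dagger})^{1/2}\;\;\zero]$. Then
$\bE_{t}^{\dagger}\bS_{c}^{-1}\bZ_{c}
=\bF^{\dagger}\bY(\bI_{M}-\bY^{\dagger}\bY)^{-1}=\zero$. Hence
$\bZ_{d}=\bZ_{c}$ and $\bG\hR\bG^{\dagger}=\bI_{N}$, so every configuration
arises from data. The Woodbury identity gives
\begin{equation}
\bGam=\bI_{r}+\bF_{1}(\bF_{2}^{\dagger}\bF_{2})^{-1}\bF_{1}^{\dagger}.
\label{eq:Gamma}
\end{equation}
We shall use the following facts.

\emph{(P1) Deformations.} If $(\bX,\bU,\bF)$ is a configuration, so is
$(\bX,s\bU,[s\bF_{1};\bF_{2}])$ for $0\leq s\leq1$. Configurations with
$\mathrm{rank}\,\bX=m$ are dense, because a small change $\delta\bX$ can be
compensated by
$\delta\bU=-\bF_{2}(\bF_{2}^{\dagger}\bF_{2})^{-1}\bF_{1}^{\dagger}\delta\bX$.

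\emph{(P2) Continuity.} If $\bI_{N}-\bY\bY^{\dagger}\succeq\epsilon\bI_{N}$,
then $\det\bQ(\bB)\geq\epsilon^{N-1}\|\bX-\bB\|^{2}$. By (\ref{eq:atI}),
$\rho(\bQ(\bB))\to\infty$ as $\|\bB\|\to\infty$, locally uniformly in $\bY$. The
minimizer $\hB$ is thus locally bounded. Being unique, it is continuous on the
set of configurations.

\emph{(P3) Symmetries.} The spectrum of (\ref{eq:Q}) is unchanged by complex
conjugation of $(\bX,\bU,\bB)$, and by
$(\bX,\bU,\bB)\mapsto(\bV_{1}\bX\bV,\bV_{2}\bU\bV,\bV_{1}\bB\bV)$ with
$\bV,\bV_{1},\bV_{2}$ unitary. By uniqueness, $\hB$ is equivariant under these
maps. Taking for $\bV_{1}$ the reflection that fixes the range of $\bX$ shows
that the range of $\hB$ is contained in that of $\bX$. If $\bU$ is zero or
absent, then $\bQ(2\bX-\bB)=\bQ(\bB)$, and so $\hB=\bX$.

\subsection*{Diagonal configurations}

Let $\bX$ and $\bU$ be diagonal, with real diagonal entries $x_{1},\ldots,x_{m}$
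and $u_{1},\ldots,u_{n},0,\ldots,0$. We set $u_{i}=0$ for $i>n$, and require
$x_{i}>0$ and $x_{i}^{2}+u_{i}^{2}<1$ for $i\leq m$. Let $\bF_{2}$ consist of
the first $t$ columns of $\bI_{N-r}$. Let $\bF_{1}$ be diagonal, with entries
$-u_{i}/x_{i}$ for $i\leq\min\{t,n\}$ and zero otherwise. This is a
configuration, which we call \emph{diagonal}. It has \emph{order $k$} if
$u_{i}=0$ for all $i>k$. By (\ref{eq:Gamma}), $\bGam$ is diagonal, and its first
$m$ entries are
\begin{equation}
\gamma_{i}=1+u_{i}^{2}/x_{i}^{2}\quad(i\leq t),\qquad
\gamma_{i}=1\quad(i>t).\label{eq:gammas}
\end{equation}
Apply (P3) with conjugation and with the diagonal unitary matrices that fix
$(\bX,\bU)$. It follows that $\hB$ is real and diagonal. Denote its diagonal by
$\bc=\bc(\bx,\bu)\in\mathbb{R}^{m}$. Then
\begin{equation}
\dur-\rao=\sum_{i=1}^{m}\gamma_{i}(c_{i}^{2}-x_{i}^{2}).\label{eq:diff}
\end{equation}
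For a diagonal $\bB$ with complex entries $z_{i}$, the matrix $\bQ(\bB)$ is, up
to a permutation, the direct sum of an identity matrix and the blocks
\begin{equation}
\begin{bmatrix}1+|z_{i}|^{2}-2x_{i}\Re z_{i} & -z_{i}u_{i}\\
-\bar{z}_{i}u_{i} & 1\end{bmatrix},\label{eq:block}
\end{equation}
where only the upper left entry is kept for $i>n$. Define the concentrated
objective $v(\bx,\bu)\triangleq\rho(\bQ(\hB))$.

\begin{lem}\label{lem:value}
The function $v$ is continuously differentiable, and:
\begin{itemize}
\item[(i)] $u_{i}\,\partial v/\partial u_{i}
=(c_{i}-x_{i})\,\partial v/\partial x_{i}$ for $i\leq n$;
\item[(ii)] $\partial v/\partial x_{i}\leq0$;
\item[(iii)] $c_{i}=x_{i}$ whenever $u_{i}=0$;
\item[(iv)] $v(\bx,\zero)$ is strictly decreasing in each $x_{i}$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
For real $z_{i}$, the objective is a $C^{1}$ function $\Phi$ of the numbers
$p_{i}=1+z_{i}^{2}-2x_{i}z_{i}$ and $q_{i}=z_{i}u_{i}$. Its minimizer is unique
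and continuous. By the envelope theorem, $v$ is $C^{1}$, with
$\partial v/\partial x_{i}=-2c_{i}\Phi_{p_{i}}$ and
$\partial v/\partial u_{i}=c_{i}\Phi_{q_{i}}$. Stationarity in $z_{i}$ reads
$2(c_{i}-x_{i})\Phi_{p_{i}}+u_{i}\Phi_{q_{i}}=0$. Multiplying by $c_{i}$ gives
(i).

For (ii), increase $x_{i}$ to $x_{i}'$. There is a complex $z_{i}$ with
$|z_{i}|=|c_{i}|$ and $x_{i}'\Re z_{i}=x_{i}c_{i}$. With this choice the block
(\ref{eq:block}) keeps its spectrum, so the minimum cannot increase.

If $u_{i}=0$, the block is unchanged by $z_{i}\mapsto2x_{i}-z_{i}$, and
uniqueness gives (iii).

For (iv), let $\bu=\zero$, and let $\bx'$ be obtained from $\bx$ by decreasing
$x_{i}$ to $x_{i}'$. At $\bx$, the choice
$z_{i}=x_{i}-(x_{i}^{2}-x_{i}'^{2})^{1/2}$, $z_{j}=x_{j}$ ($j\neq i$) has value
$v(\bx',\zero)$. It is not the minimizer, so $v(\bx',\zero)>v(\bx,\zero)$.
\end{IEEEproof}

The next lemma turns one scalar identity into $m$ identities.

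\begin{lem}\label{lem:rigid}
Let $0\leq k\leq n$. If $\dur=\rao$ on all diagonal configurations of order $k$,
then $\bc=\bx$ and $v(\bx,\bu)=v(\bx,\zero)$ on all of them.
\end{lem}
\begin{IEEEproof}
Fix such a configuration $(\bx^{\circ},\bu^{\circ})$. By (P3) we may assume
$u_{i}^{\circ}\geq0$. For $0\leq s\leq1$ let
$\mathcal{U}_{s}=\prod_{i}[0,su_{i}^{\circ}]$. Let $\mathcal{X}$ be a closed
cube centered at $\bx^{\circ}$, so small that $\mathcal{X}\times\mathcal{U}_{1}$
consists of diagonal configurations.

Suppose first that all $c_{i}$ are positive on
$\mathcal{X}\times\mathcal{U}_{s}$. We claim that, at each point of this set
with $\bu\neq\zero$, there are indices $i$ and $j$ such that
\begin{equation}
u_{i}>0,\qquad u_{j}>0,\qquad
\frac{\partial v}{\partial u_{i}}\geq0\geq\frac{\partial v}{\partial u_{j}}.
\label{eq:signs}
\end{equation}
If $\bc=\bx$, then by Lem.~\ref{lem:value}(i) any index with $u_{i}>0$ serves as
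both $i$ and $j$. Otherwise, since (\ref{eq:diff}) vanishes and all entries of
$\bc$ and $\bx$ are positive, there are $i$ and $j$ with $c_{i}<x_{i}$ and
$c_{j}>x_{j}$. Then (\ref{eq:signs}) follows from
Lem.~\ref{lem:value}(i)--(iii).

Fix $\bx\in\mathcal{X}$ and $\epsilon>0$. By (\ref{eq:signs}), at any
$\bu\neq\zero$ the function $v(\bx,\bu)+\epsilon\sum_{l}u_{l}$ strictly
decreases when $u_{i}$ is slightly reduced. Its minimum over $\mathcal{U}_{s}$
is therefore attained at $\zero$. Using $j$ in the same way, the maximum of
$v(\bx,\bu)-\epsilon\sum_{l}u_{l}$ is attained at $\zero$. Letting
$\epsilon\to0$ gives $v(\bx,\bu)=v(\bx,\zero)$ on
$\mathcal{X}\times\mathcal{U}_{s}$.

Lem.~\ref{lem:value}(i) and (iii) now give
\[
(c_{i}(\bx,\bu)-x_{i})\,\frac{\partial v}{\partial x_{i}}(\bx,\zero)=0.
\]
By Lem.~\ref{lem:value}(iv), the second factor is nonzero on a dense subset of
$\mathcal{X}$. By continuity, $\bc=\bx$ on $\mathcal{X}\times\mathcal{U}_{s}$.

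It remains to remove the positivity assumption. The set of $s$ for which
$\bc=\bx$ on $\mathcal{X}\times\mathcal{U}_{s}$ is a closed interval
$[0,s^{*}]$. If $s^{*}<1$, uniform continuity makes all $c_{i}$ positive on
$\mathcal{X}\times\mathcal{U}_{s}$ for some $s>s^{*}$. The preceding argument
then contradicts the definition of $s^{*}$. Hence $s^{*}=1$, and the same
argument with $s=1$ gives both conclusions.
\end{IEEEproof}

\subsection*{Spectrum of the residual scatter matrix}

\begin{lem}\label{lem:spectra}
Let $\bY^{\dagger}\bY\prec\bI_{M}$ and $\mathrm{rank}\,\bX=m$. Then
$\bQ(\bX)\in\mathcal{Q}$. The matrix (\ref{eq:Q}) remains in $\mathcal{Q}$ if
$\bU$ is slightly perturbed and $\bB$ is sufficiently close to $\bX$, with range
contained in that of $\bX$.
\end{lem}
\begin{IEEEproof}
Let $\mathcal{V}$ be the range of $\bH\bX$, which has dimension $m$. If the
range of $\bB$ is contained in that of $\bX$, then (\ref{eq:Q}) shows two
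things. The Hermitian form of $\bQ(\bB)-\bI_{N}$ vanishes on
$\mathcal{V}^{\perp}$. Its range lies in the sum of $\mathcal{V}$ and the range
of $[\zero;\bU\bB^{\dagger}]$. Consequently,
\begin{equation}
\bQ(\bB)-\bI_{N}\text{ has at most }m\text{ negative eigenvalues and rank at
most }m+n.\label{eq:inertia}
\end{equation}
Put $\bE=\bQ(\bX)-\bI_{N}$. A direct computation gives
\[
\bH^{\dagger}(\bE+\bE^{2})\bH=-\bX(\bI_{M}-\bY^{\dagger}\bY)\bX^{\dagger}.
\]
So $\bE+\bE^{2}$, and hence $\bE$, is negative definite on $\mathcal{V}$. Thus
$\bE$ has exactly $m$ negative eigenvalues and at most $n$ positive ones.

If $\bE(\bw_{1}+\bw_{2})=\zero$ with $\bw_{1}\in\mathcal{V}$ and
$\bw_{2}\in\mathcal{V}^{\perp}$, then
$\bw_{1}^{\dagger}\bE\bw_{1}=\bw_{2}^{\dagger}\bE\bw_{2}=0$, so
$\bw_{1}=\zero$. Hence $\mathcal{V}$ lies in the range of $\bE$. In an
orthonormal eigenbasis of that range, write $\bE=\diag(\bD_{a},-\bD_{b})$, with
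$\bD_{a}$ and $\bD_{b}$ diagonal and positive. Since $\mathcal{V}$ meets the
positive eigenspace only at zero, there is a matrix $\bO$ such that
\[
\mathcal{V}=\{[\bD_{a}^{1/2}\bO\bm{y};\,\bD_{b}^{1/2}\bm{y}]:
\bm{y}\in\mathbb{C}^{m}\}.
\]
The vectors $[\bD_{a}^{-1/2}\bz;\,-\bD_{b}^{-1/2}\bO^{\dagger}\bz]$ are
orthogonal to $\mathcal{V}$. The form of $\bE$ vanishes on them, which gives
$\bO\bO^{\dagger}=\bI$. Negativity of $\bE+\bE^{2}$ on $\mathcal{V}$ becomes
\[
\bO^{\dagger}\bD_{a}^{2}(\bI+\bD_{a})\bO\prec\bD_{b}^{2}(\bI-\bD_{b}).
\]
The eigenvalues of the left side are those of $\bD_{a}^{2}(\bI+\bD_{a})$, padded
with zeros. Comparing the ordered eigenvalues of the two sides proves
(\ref{eq:setQ}).

Under a small perturbation of the stated kind, the $m$ negative eigenvalues
persist. By (\ref{eq:inertia}), the others are nonnegative and at most $n$ of
them are positive. The strict inequalities in (\ref{eq:setQ}) persist by
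continuity.
\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:inv}}\label{sec:p-main}

\subsection*{Proof of Theorem \ref{thm:main}}

If $r=N$, then $\bU$ is absent and (P3) applies. Let $r<N$, so that $n\geq1$.
Clearly (c) implies (b), and (b) implies (a).

\emph{(a) implies (b).} The matrix $\bX^{\dagger}\bGam\bX$ has rank at most $m$
and satisfies $\bX^{\dagger}\bGam\bX\preceq\bY^{\dagger}\bY\prec\bI_{M}$. Hence
$0\leq\rao<m$. On diagonal configurations with $\bu=\zero$, both statistics
equal $\|\bx\|^{2}$, which takes every value in $(0,m)$. Suppose that
$\dur=g(\rao)$ for almost all data, with $g$ increasing. Both statistics are
continuous, by (P2), so the one-sided limits of $g$ satisfy
$g(s-)\leq s\leq g(s+)$ for all $s\in(0,m)$. Thus $g$ is the identity on
$(0,m)$. Since $\rao>0$ almost everywhere, (b) follows by continuity.

\emph{(b) implies (d).} By Lem.~\ref{lem:rigid} with $k=n$, we have $\bc=\bx$
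and $v(\bx,\bu)=v(\bx,\zero)$. For $z_{i}=x_{i}$, the block (\ref{eq:block}) has
eigenvalues $1+a_{i}$ and $1-b_{i}$, where $a_{i}\geq0$, $b_{i}>0$ and
\[
b_{i}-a_{i}=x_{i}^{2},\qquad a_{i}b_{i}=x_{i}^{2}u_{i}^{2}.
\]
Given $a_{i}\geq0$ and $b_{i}>0$, these equations have a solution with $x_{i}>0$
and $x_{i}^{2}+u_{i}^{2}<1$ exactly when
$a_{i}^{2}-a_{i}b_{i}+b_{i}^{2}<b_{i}-a_{i}$. After multiplication by
$a_{i}+b_{i}$, this is the inequality in (\ref{eq:setQ}). So every spectrum
(\ref{eq:setQ}) arises from a diagonal configuration. With $a_{i}=0$ for $i>n$,
we obtain
\begin{equation}
\rho(\bQ)=\psi(b_{1}-a_{1},\ldots,b_{m}-a_{m})\qquad(\bQ\in\mathcal{Q}),
\label{eq:psi}
\end{equation}
where $\psi(\bm{y})\triangleq\rho(\diag(1-y_{1},\ldots,1-y_{m},1,\ldots,1))$ is
symmetric and $C^{1}$ on $(0,1)^{m}$.

Take $\bm{b}\in(0,1)^{m}$ and $\bm{a}=(\epsilon,0,\ldots,0)$. For small
$\epsilon>0$, the eigenvalue $1+\epsilon$ may be paired with any of the
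$1-b_{j}$ in (\ref{eq:setQ}). By (\ref{eq:psi}),
$\psi(\bm{b}-\epsilon\bm{e}_{j})$ is then independent of $j$, where $\bm{e}_{j}$
is the $j$-th unit vector. Thus all partial derivatives of $\psi$ are equal. As
$(0,1)^{m}$ is convex, $\psi$ depends only on the sum of its arguments. Since
$\sum_{i}(b_{i}-a_{i})=N-\Tr\,\bQ$, this proves (d).

\emph{(d) implies (c).} Traces of matrices in $\mathcal{Q}$ lie in $(N-m,N)$. On
this interval $h$ is strictly increasing, by Lem.~\ref{lem:value}(iv) and the
identity $v(\bx,\zero)=h(N-\|\bx\|^{2})$. Take a configuration with
$\mathrm{rank}\,\bX=m$. By (P1) and (P2), $\hB_{s}\triangleq\hB(\bX,s\bU)$ is
continuous on $[0,1]$. By (P3), $\hB_{0}=\bX$, and the range of each $\hB_{s}$
is contained in that of $\bX$.

Suppose that $\hB_{s_{0}}=\bX$. For $s$ near $s_{0}$, Lem.~\ref{lem:spectra}
shows that the matrices (\ref{eq:Q}) formed with $(s\bU,\hB_{s})$ and with
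$(s\bU,\bX)$ both lie in $\mathcal{Q}$. Minimality of $\hB_{s}$ and
(\ref{eq:trace}) give
\[
h(N-\|\bX\|^{2}+\|\bX-\hB_{s}\|^{2})\leq h(N-\|\bX\|^{2}),
\]
so $\hB_{s}=\bX$. The set $\{s:\hB_{s}=\bX\}$ is therefore nonempty, open and
closed in $[0,1]$. Hence $\hB(\bX,\bU)=\bX$. By (P1) and (P2), this extends to
all configurations.

The final assertion of the theorem follows from (b), (\ref{eq:mis}) and the fact
that the null law of the MIS does not depend on $(\bB_{t},\bR,\rho)$.

\subsection*{Proof of Theorem \ref{thm:inv}}

If $t=0$, then $\bGam=\bI_{r}$. By (\ref{eq:mis}), the MIS determines
$\bX^{\dagger}\bX$ and $\bU^{\dagger}\bU$, and hence $\bX$ and $\bU$ up to left
unitary factors. By (P3), it determines $\dur=\|\hB\|^{2}$.

Let $t\geq1$. If (b) holds, then $\dur$ is a function of the MIS by
(\ref{eq:mis}). Conversely, assume that $\dur$ is a function of the MIS. We show
by induction on $k\leq n$ that the conclusions of Lem.~\ref{lem:rigid} hold for
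order $k$. The case $k=0$ follows from (P3).

Given a diagonal configuration $(\bx,\bu)$ of order $k\geq1$, define another one
by
\[
(x_{i}',u_{i}')=\big((x_{i}^{2}+u_{i}^{2})^{1/2},\,0\big)\quad(i\leq t),\qquad
(x_{i}',u_{i}')=(x_{i},u_{i})\quad(i>t).
\]
By (\ref{eq:gammas}), the two have the same $\bY^{\dagger}\bY$ and the same
$\bX^{\dagger}\bGam\bX$. They thus have the same MIS, and so the same $\rao$ and
the same $\dur$. Since $u_{1}'=0$, a permutation of the first $k$ indices turns
$(\bx',\bu')$ into a pair of order $k-1$. The induction hypothesis and (P3) give
$\bc(\bx',\bu')=\bx'$. Hence $\dur=\rao$ at $(\bx',\bu')$, and therefore also at
$(\bx,\bu)$. Lem.~\ref{lem:rigid} completes the induction step.

The proof that (b) implies (d) used only the conclusions of Lem.~\ref{lem:rigid}
for $k=n$. So (d) holds.

\section{Proofs of Corollary \ref{cor:families} and Theorem
\ref{thm:student}}\label{sec:p-special}

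\subsection*{Proof of Corollary \ref{cor:families}}

(i) Here $e^{-\rho(\bQ)}=\pi^{-NK}\,\mathbb{E}\{\det(\bP)^{K}e^{-\Tr[\bP\bQ]}\}$.
If $\bP$ is scalar, (d) holds. Conversely, $\mathcal{Q}$ contains a segment of
diagonal matrices with direction $\diag(1,-1,0,\ldots,0)$, obtained by
increasing $a_{1}$ and $b_{1}$ together. By (d), the expectation is constant
along this segment. Strict convexity of the exponential forces $P_{11}=P_{22}$
almost surely. Applying this in a countable dense family of orthonormal bases
shows that $\bP$ is almost surely scalar.

(ii) The maximum of $b^{2}(1-b)$ on $(0,1)$ is $4/27$, which is the value of
$a^{2}(1+a)$ at $a=1/3$. So all eigenvalues of matrices in $\mathcal{Q}$ lie in
$(0,4/3)$, which proves sufficiency. Conversely, differentiating along the
segments used in (i) gives $\phi'(1+a)=\phi'(1-b)$ for every pair allowed by
(\ref{eq:setQ}). Taking first $a=0$ and then $b=2/3$ shows that $\phi'$ is
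constant on $(0,4/3)$.

(iii) Here $m+n=N$, so $\mathcal{Q}$ has nonempty interior. By (d) and
analyticity, the derivatives of $\rho$ along traceless directions vanish
everywhere. Each set $\{\bQ\succ\zero:\Tr\,\bQ=s\}$ is convex, so $\rho$ is
constant on it. The converse is immediate.

\subsection*{Proof of Eq. (\ref{eq:durstudent})}

For (\ref{eq:student}), both $\nabla\rho(\bW\bW^{\dagger})\bW$ and
$\nabla\rho(\bQ)\bQ$ are bounded, so the FIM is finite. The function
$\ln q-\kappa^{-1}\ln(1-\kappa+\kappa q)$ is uniquely maximized at $q=1$, so the
ML estimate under $\mathcal{H}_{0}$ exists and is unique, with $\lambda=1$. Put
$\bm{\Omega}=\bI_{M}-\kappa\bU^{\dagger}\bU$. A Schur complement in (\ref{eq:Q})
gives
\[
\det[(1-\kappa)\bI_{N}+\kappa\bQ(\bB)]
=\det\big[\bI_{r}-\kappa\bX\bm{\Omega}^{-1}\bX^{\dagger}
+\kappa(\bB-\bX\bm{\Omega}^{-1})\bm{\Omega}
(\bB-\bX\bm{\Omega}^{-1})^{\dagger}\big].
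\]
The matrix on the right is positive definite for every $\bB$. The unique
minimizer is therefore $\hB=\bX\bm{\Omega}^{-1}$, which proves (A2) and
(\ref{eq:durstudent}).

\subsection*{Proof that the Durbin test is not CFAR}

\emph{Step 1: a coupling.} Let $t\geq1$, and let $\bZ$ have the null law with
$\bR=\bI_{N}$ and $\bB_{t}=\zero$. In this proof we whiten with the upper
triangular matrix $\bG=(\bG_{ij})$ with positive diagonal and
$\bG\hR\bG^{\dagger}=\bI_{N}$, partitioned according to $t$, $r$ and $N-J$. Then
$\bG\bZ_{d}=[\zero;\tX;\tU]$. The whitened signal subspace is the range of
$[\bm{\Theta}_{0};\bI_{r};\zero]$, where
$\bm{\Theta}_{0}=\bG_{12}\bG_{22}^{-1}$.

Fix $\bm{A}\in\mathbb{C}^{t\times r}$ of full rank, and let
$\bL_{s}=\bI_{N}+s\bE_{t}\bm{A}\bE_{r}^{\dagger}$ for $s\geq0$. The matrix
$\bL_{s}\bZ$ has the null law with $\bR=\bL_{s}\bL_{s}^{\dagger}$. Its whitening
matrix is $\bG\bL_{s}^{-1}$. So $\tY\triangleq[\tX;\tU]$ is unchanged, while
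$\bm{\Theta}_{0}$ becomes
$\bm{\Theta}_{s}=\bm{\Theta}_{0}-s\bG_{11}\bm{A}\bG_{22}^{-1}$. Put
$\bPi_{s}=(\bI_{r}+\bm{\Theta}_{s}^{\dagger}\bm{\Theta}_{s})^{-1}$. Then
$\zero\prec\bPi_{s}\preceq\bI_{r}$ and
\begin{equation}
\lim_{s\to\infty}\Tr\,\bPi_{s}=r-\min\{r,t\}<\Tr\,\bPi_{0}.\label{eq:Pilim}
\end{equation}
For the data $\bL_{s}\bZ$ we have $\bX^{\dagger}\bGam\bX=\tX^{\dagger}\tX$ and
$\bX^{\dagger}\bX=\tX^{\dagger}\bPi_{s}\tX$. With
$\bD=\bI_{M}-\kappa\tY^{\dagger}\tY\succeq(1-\kappa)\bI_{M}$, the statistic
(\ref{eq:durstudent}) equals
\[
d_{s}=\|\tX(\bD+\kappa\tX^{\dagger}\bPi_{s}\tX)^{-1}\|^{2}.
\]
Let $d_{*}=\|\tX\bD^{-1}\|^{2}$. Both $d_{s}$ and $d_{*}$ are at least
$\|\tX\|^{2}$. Expanding the inverse gives, uniformly in $s$ and in the data,
\begin{equation}
d_{s}=d_{*}-2\kappa\,\Re\,\Tr[\bPi_{s}\tX\bD^{-2}\tX^{\dagger}
\tX\bD^{-1}\tX^{\dagger}]+O(\|\tX\|^{6}).\label{eq:expand}
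\end{equation}

\emph{Step 2: conditioning on $\tY$.} Write $\bZ=\bL\bV$ as in
Sec.~\ref{sec:problem}. Then $\tY$ is the block of $\bV$ formed by its last
$N-t$ rows and first $M$ columns. Such a block of a Haar unitary matrix has a
density $p$ proportional to $\det(\bI-\tY\tY^{\dagger})^{K-M-N+t}$ on the strict
contractions (see, e.g., \cite{Collins}). In particular, $p$ is bounded,
continuous and positive there.

Given $\tY$, the last $N-t$ rows of $\bV$ can be represented as
$[\tY\;\;(\bI-\tY\tY^{\dagger})^{1/2}\bV']$, where $\bV'$ is independent and
uniform with orthonormal rows. The first $t$ rows are obtained by
orthonormalizing independent Gaussian rows against these. Under this
representation, at each fixed $\tY$, almost surely $\bS_{c}\succ\zero$ and $\bZ$
is continuous in $\tY$. By bounded convergence, the resulting version of
\[
\bm{\Delta}_{s}(\tX,\tU)\triangleq\mathbb{E}\{\bPi_{s}-\bPi_{0}\mid\tX,\tU\}
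\]
is bounded and continuous. By (\ref{eq:Pilim}), its trace has a strictly
negative limit as $s\to\infty$, at every point.

\emph{Step 3: Laplace transforms.} By (\ref{eq:expand}) and Taylor's formula,
\[
e^{-d_{s}/\epsilon}-e^{-d_{0}/\epsilon}=\frac{2\kappa}{\epsilon}\,
e^{-d_{*}/\epsilon}\,\Re\,\Tr[(\bPi_{s}-\bPi_{0})\tX\bD^{-2}\tX^{\dagger}
\tX\bD^{-1}\tX^{\dagger}]
+O\!\left(e^{-\|\tX\|^{2}/\epsilon}\Big(\frac{\|\tX\|^{6}}{\epsilon}
+\frac{\|\tX\|^{8}}{\epsilon^{2}}\Big)\right).
\]
Since $p$ is bounded, the remainder has expectation $O(\epsilon^{rM+2})$. In the
expectation of the main term, substitute $\tX=\sqrt{\epsilon}\,\bm{\Xi}$ and use
dominated convergence. With $\bD_{0}=\bI_{M}-\kappa\tU^{\dagger}\tU$, left
unitary invariance gives
\[
\int e^{-\|\bm{\Xi}\bD_{0}^{-1}\|^{2}}\,\bm{\Xi}\bD_{0}^{-2}\bm{\Xi}^{\dagger}
\,\bm{\Xi}\bD_{0}^{-1}\bm{\Xi}^{\dagger}\,d\bm{\Xi}=w(\tU)\,\bI_{r}.
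\]
Taking the trace shows that $w$ is positive and bounded. Therefore
\[
\lim_{\epsilon\to0}\epsilon^{-rM-1}\,
\mathbb{E}\{e^{-d_{s}/\epsilon}-e^{-d_{0}/\epsilon}\}
=2\kappa\int w(\tU)\,p(\zero,\tU)\,\Tr\,\bm{\Delta}_{s}(\zero,\tU)\,d\tU,
\]
where there is no integration if $J=N$. By Step 2 and bounded convergence, the
right side is negative for large $s$. For such $s$, the laws of $d_{s}$ and
$d_{0}$ differ.

\emph{Step 4: the case $r=1$.} The Sherman--Morrison formula gives
$d_{s}=d_{*}/(1+\kappa\bPi_{s}\tX\bD^{-1}\tX^{\dagger})^{2}$. So
$d_{s}\to d_{*}$, and $d_{0}<d_{*}$ unless $\tX=\zero$. Let $\eta>0$ satisfy
$\Pr(d_{0}>\eta)>0$. On the connected set $\{\bS_{c}\succ\zero\}$, the
continuous function $(d_{0}+d_{*})/2$ takes the value zero and a value above
$\eta$. It therefore equals $\eta$ somewhere, and the open set
$\{d_{0}<\eta<d_{*}\}$ is nonempty. Hence
$\liminf_{s\to\infty}\Pr(d_{s}>\eta)\geq\Pr(d_{*}>\eta)>\Pr(d_{0}>\eta)$.

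\section{Proof of Theorem \ref{thm:ces}}\label{sec:p-ces}

\emph{Step 1: existence of the ML estimate.} Let $\bz_{k}$ be the columns of
$\bZ$, let $\bP=\bR^{-1}$, and put
\[
\ell(\bP)=\sum_{k>M}\varphi(\bz_{k}^{\dagger}\bP\bz_{k})-K\ln\det\bP.
\]
Below, $C$ denotes constants that depend only on $\varphi$, the dimensions and
the secondary data. By (\ref{eq:kt}), $\varphi(q)\geq L\ln(1+q)-C$ for some $L$
with $K'\triangleq L(K-M)/N>K$. For any $N$ secondary columns, which are
linearly independent, Hadamard's inequality gives
$\sum\ln(1+\bz_{k}^{\dagger}\bP\bz_{k})\geq\ln\det(\bI_{N}+\bP)-C$. Averaging
over all choices of $N$ columns, we obtain
\begin{equation}
\ell(\bP)\geq K'\ln\det(\bI_{N}+\bP)-K\ln\det\bP-C
\geq-K\ln\lambda_{\min}(\bP)-C.\label{eq:coercive}
\end{equation}
The middle expression has compact sublevel sets. The primary terms are bounded
below and, for fixed $\bP$, are minimized over $\bB_{t}$ by weighted least
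squares. So an ML estimate exists.

\emph{Step 2: the statistics.} Whiten with an ML estimate as in
(\ref{eq:white}). Let $\bw_{k}$ be the whitened residual columns, and put
$q_{k}=\|\bw_{k}\|^{2}$ and $p_{k}=\|\bP_{[\bF\;\bH]}\bw_{k}\|^{2}$. For
$k\leq M$ we have $\bF^{\dagger}\bw_{k}=\zero$. The FIM has the form found in
the proof of Lem.~\ref{lem:forms}, because the columns of the matrix $\bm{\Xi}$
there are now independent, identically distributed and spherical. Since
$\varphi$ is strictly increasing, the Durbin estimate is the least-squares
estimate in each column. Up to positive constant factors, therefore,
\begin{equation}
\rao=\sum_{k\leq M}\varphi'(q_{k})^{2}p_{k},\qquad
\dur=\sum_{k\leq M}p_{k}.\label{eq:cesforms}
\end{equation}
The likelihood equation for $\bR$ is
$\sum_{k=1}^{K}\varphi'(q_{k})\bw_{k}\bw_{k}^{\dagger}=K\bI_{N}$. The secondary
columns span $\mathbb{C}^{N}$, so $\chi(q_{k})<K$ for $k\leq M$. Under
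(\ref{eq:core}) this forces $q_{k}<K/\beta$, and then $\rao=\beta^{2}\dur$. If
$M=1$ and $J=N$, then $\dur=q_{1}$ and $\rao=q_{1}\varphi'(q_{1})^{2}$. This
proves sufficiency in both cases.

\emph{Step 3: attainable values.} Fix $\omega_{1}=1$ and
$\omega_{2},\ldots,\omega_{M}\geq0$. We claim that every $q>0$ with
$\sum_{k}\chi(\omega_{k}q)<K$ is attained, in the sense that $q_{k}=\omega_{k}q$
for all $k\leq M$ for some data and ML estimate.

Fix the secondary data, and take $\bz_{k}=\sqrt{s\omega_{k}}\,\bm{e}_{N}$ for
$k\leq M$, with $s>0$. After eliminating $\bB_{t}$, the negative log-likelihood
is $\ell(\bP)+\Psi(s\tau(\bP))$, where
\[
\Psi(y)=\sum_{k\leq M}\varphi(\omega_{k}y),\qquad
\tau(\bP)=\min_{\bm{b}}\,(\bm{e}_{N}-\bE_{t}\bm{b})^{\dagger}\bP
(\bm{e}_{N}-\bE_{t}\bm{b})\geq\lambda_{\min}(\bP).
\]
Let $V(s)$ be its minimum and $\tau_{s}$ the value of $\tau$ at a chosen
minimizer, so that $q_{k}=\omega_{k}s\tau_{s}$. For $s<s'$, adding the two
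optimality inequalities gives
\[
\Psi(s\tau_{s})+\Psi(s'\tau_{s'})\leq\Psi(s\tau_{s'})+\Psi(s'\tau_{s}).
\]
By (\ref{eq:kt}), $\Psi(e^{x})$ is strictly convex, so $\tau_{s'}\leq\tau_{s}$.
Thus $s\tau_{s}$ has no upward jumps. By (\ref{eq:coercive}), $\tau_{s}$ is
bounded for $s\leq1$, so $s\tau_{s}\to0$ as $s\to0$. It follows that $s\tau_{s}$
takes every positive value below its supremum.

It remains to exclude that $s\tau_{s}\leq q$ for all $s$. In that case,
(\ref{eq:coercive}) gives $V(s)\geq K\ln(s/q)-C$. On the other hand, using the
minimizer at $s$ as a competitor at $(1+\epsilon)s$ gives
\[
V((1+\epsilon)s)-V(s)\leq\Psi((1+\epsilon)q)-\Psi(q)\leq K''\ln(1+\epsilon)
\]
for some $K''<K$ and a fixed small $\epsilon>0$, because $q\Psi'(q)<K$. These
bounds contradict each other along $s=(1+\epsilon)^{j}$. The claim follows.

\emph{Step 4: necessity.} Suppose that $\rao=g(\dur)$ with $g$ strictly
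increasing, and write $\{q:\chi(q)<K\}=[0,q^{*})$. By Step 3, every
$q\in(0,q^{*})$ is attained as $q_{1}$, with the other primary columns equal to
zero. This settles the case $M=1$, $J=N$.

Let $J<N$. Replace such data by $\bG^{-1}\bV\bG\bZ$, where $\bV$ is unitary and
$\bV\bF=\bF$. This map fixes $\bE_{t}$ and $\hR$, so $\hR$ remains an ML
estimate. It preserves $q_{1}=q$ and allows $p_{1}$ to take any value in
$[0,q]$. Hence $g(p)=\varphi'(q)^{2}p$ for $0<p\leq q<q^{*}$, and $\varphi'$ is
constant on $(0,q^{*})$.

Let $J=N$ and $M\geq2$. Now $p_{k}=q_{k}$, so $g(q)=q\varphi'(q)^{2}$ on
$(0,q^{*})$. Step 3 with two nonzero columns gives
\[
g(q_{1}+q_{2})=g(q_{1})+g(q_{2})\qquad\text{whenever }
\chi(q_{1})+\chi(q_{2})<K.
\]
Thus $g$ is continuous and additive near zero, so $\varphi'$ equals a constant
$\beta>0$ on a maximal interval $(0,q_{0})\subseteq(0,q^{*})$. If $q_{0}<q^{*}$,
then $\beta q_{0}<K$. For $q$ slightly above $q_{0}$ we may then take
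$q_{1}=q_{2}=q/2$, which gives $g(q)=\beta^{2}q$ and contradicts maximality.

In both cases $\varphi'=\beta$ on $(0,q^{*})$ for some $\beta>0$. Then
$\chi(q)=\beta q$ there, so $q^{*}=K/\beta$, and (\ref{eq:core}) follows.

\begin{thebibliography}{99}

\bibitem{Kay} S.~M. Kay, \emph{Fundamentals of Statistical Signal Processing,
Vol.~II: Detection Theory}. Prentice Hall, 1998.

\bibitem{Durbin} J.~Durbin, ``Testing for serial correlation in least-squares
regression when some of the regressors are lagged dependent variables,''
\emph{Econometrica}, vol.~38, no.~3, pp.~410--421, 1970.

\bibitem{PartI} D.~Ciuonzo, A.~De~Maio, and D.~Orlando, ``A unifying framework
for adaptive radar detection in homogeneous plus structured
interference---Part~I: On the maximal invariant statistic,'' arXiv:1507.05263,
2015.

\bibitem{PartII} D.~Ciuonzo, A.~De~Maio, and D.~Orlando, ``A unifying framework
for adaptive radar detection in homogeneous plus structured
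interference---Part~II: Detectors design,'' arXiv:1507.05266, 2015.

\bibitem{KF} E.~J. Kelly and K.~M. Forsythe, ``Adaptive detection and parameter
estimation for multidimensional signal models,'' MIT Lincoln Laboratory, Tech.
Rep. 848, 1989.

\bibitem{Sun} M.~Sun, W.~Liu, J.~Liu, and C.~Hao, ``Complex parameter Rao, Wald,
gradient, and Durbin tests for multichannel signal detection,'' \emph{IEEE
Trans. Signal Process.}, vol.~70, pp.~117--131, 2022.

\bibitem{Passive} A.~Zaimbashi, M.~S. Greco, and F.~Gini, ``Integrated MIMO
passive radar target detection,'' arXiv:2402.16675, 2024.

\bibitem{Liu26} W.~Liu, Z.~Xu, J.~Liu, H.~Chen, and Y.~Liu, ``Adaptive subspace
signal detection and performance analysis in nonzero-mean clutter,''
arXiv:2605.07434, 2026.

\bibitem{DKF} A.~De~Maio, S.~M. Kay, and A.~Farina, ``On the invariance,
coincidence, and statistical equivalence of the GLRT, Rao test, and Wald test,''
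\emph{IEEE Trans. Signal Process.}, vol.~58, no.~4, pp.~1967--1979, 2010.

\bibitem{AFH} T.~W. Anderson, K.-T. Fang, and H.~Hsu, ``Maximum-likelihood
estimates and likelihood-ratio criteria for multivariate elliptically contoured
distributions,'' \emph{Canad. J. Statist.}, vol.~14, no.~1, pp.~55--59, 1986.

\bibitem{Richmond} C.~D. Richmond, ``A note on non-Gaussian adaptive array
detection and signal parameter estimation,'' \emph{IEEE Signal Process. Lett.},
vol.~3, no.~8, pp.~251--252, 1996.

\bibitem{BV} O.~Besson and F.~Vincent, ``Sub-pixel detection in hyperspectral
imaging with elliptically contoured $t$-distributed background,''
arXiv:2003.11780, 2020.

\bibitem{Ollila} E.~Ollila, D.~E. Tyler, V.~Koivunen, and H.~V. Poor, ``Complex
elliptically symmetric distributions: Survey, new results and applications,''
\emph{IEEE Trans. Signal Process.}, vol.~60, no.~11, pp.~5597--5625, 2012.

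\bibitem{KT} J.~T. Kent and D.~E. Tyler, ``Redescending M-estimates of
multivariate location and scatter,'' \emph{Ann. Statist.}, vol.~19, no.~4,
pp.~2102--2119, 1991.

\bibitem{Collins} B.~Collins, ``Product of random projections, Jacobi ensembles
and universality problems arising from free probability,'' \emph{Probab. Theory
Related Fields}, vol.~133, pp.~315--344, 2005.

\end{thebibliography}

\end{document}
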